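# The Zilch Vortical Effect to All Orders in the Angular Velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rotating photon gas carries helicity and zilch currents along its axis. Analytic results for these currents have been limited to first order in the angular velocity Ω, because the rotating thermal state does not exist in unbounded space. We obtain them to all orders in Ω, at every interior point of an axisymmetric cavity inside the light cylinder. Each zilch current is the sum of an explicit wall-independent polynomial in T², a classical term, and a remainder that is exponentially small at high temperature. This holds for material walls as well as ideal ones. For a conducting cylinder we evaluate the classical term on the axis and find the two leading high-temperature terms of the total currents for every ΩR < 1. Two coefficients previously estimated numerically as 0.65 and 5.42 are exactly 2π/9 and 8π³/45.

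## I. Introduction

Rotation drives a current in a hot gas of chiral fermions. This is the chiral vortical effect [1], whose thermal part has been linked to the gravitational anomaly [2]. Photons show a similar effect [3,4], but their helicity current is not gauge invariant. The zilch currents of Lipkin and Kibble [5,6] provide local, gauge-invariant substitutes.

Chernodub, Cortijo and Landsteiner [7] studied these currents in a conducting cylinder of radius $R$, with $\Omega R<1$ as causality requires. They observed numerically that, at high temperature and small $\Omega$, the helicity and zilch currents on the axis approach

$$
\frac{2}{9}\,\Omega T^2\qquad\text{and}\qquad \frac{8\pi^2}{45}\,\Omega T^4 . \tag{1}
$$

These are the linear terms of the mode sums in unbounded space. Beyond linear order those sums run through a pole of the Bose distribution and become complex, so the higher terms were discarded as unphysical.

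The zilch coefficient has since been rederived from Kubo formulae [8] and from kinetic theory and Wigner functions [9–11], and extended to higher zilches [8,9]. These results are all of first order in $\Omega$ and ignore the wall.

For scalar fields, bounded rotating states have been studied numerically [12,13]. All-order expressions in unbounded space have been extracted by "analytic distillation" [14], although its authors caution that the physical meaning of the result is limited for pure rotation.

We show that the higher orders are physical and compute them. The main result, Eq. (16), holds for the whole zilch tower, on and off the axis, and for any axisymmetric shape of the cavity. It proves the universality observed in Ref. [7] and identifies the term at which universality stops.

The proof uses finite propagation speed, in the manner of Cheeger, Gromov and Taylor [15]. Terms linear in $T$ are familiar from the Casimir effect [16]. The closest result we know is by Barbosa et al. [17], who compare $\langle\phi^2\rangle$ of a scalar field in two *nonrotating* cavities and find a linear term, a constant and an exponentially small remainder. Under rotation one must also find the universal part, without an unbounded thermal state to refer to.

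Section II treats general cavities, Section III treats the cylinder, and Section IV compares the results with earlier work. The Bessel-function calculations are in the Appendices.

## II. Photons in a rotating cavity

The cavity $V$ is invariant under rotations about the $z$ axis and lies in the region $\rho<R$. We set $\hbar=c=1$ and assume $0\le v\equiv\Omega R<1$. The observation point $\mathbf r$ is at distance $d>0$ from the wall.

### A. System of equations

For $\Phi=(\mathbf e,\mathbf b)$ the Maxwell equations read

$$
i\partial_t\Phi=M\Phi,\qquad M(\mathbf e,\mathbf b)=(i\nabla\times\mathbf b,\,-i\nabla\times\mathbf e).
$$

We call a wall *ideal* if it has the following properties.

1. $M$ is self-adjoint on $L^2(V)$, and its domain contains all smooth fields of compact support.
2. $M$ commutes with rotations. It anticommutes with complex conjugation and with the time reversal $(\mathbf e,\mathbf b)\to(\mathbf e,-\mathbf b)$.
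3. The photon modes, of frequency $\omega\ne0$ and angular momentum $m$, obey

$$
|\omega|\ge\omega_0>0,\qquad |m|\le R|\omega| . \tag{2}
$$

A perfect electric conductor around a smooth bounded cavity is ideal. The gap follows from the discreteness of the spectrum [18]. For the second inequality, put $\boldsymbol\xi=\rho\,\hat{\boldsymbol\varphi}$. A divergence-free mode satisfies $im\,\mathbf e=-\nabla\times(\boldsymbol\xi\times\mathbf e)$. Since the tangential part of $\mathbf e$ vanishes on the wall,

$$
|m|\,\|\mathbf e\|^2=\Big|\int(\nabla\times\mathbf e)^*\cdot(\boldsymbol\xi\times\mathbf e)\Big|\le R|\omega|\,\|\mathbf b\|\,\|\mathbf e\| ,
$$

and $\|\mathbf b\|=\|\mathbf e\|$. The infinite conducting cylinder is also ideal, because the positive zeros of $J_m$ and $J_m'$ exceed $|m|$. Magnetic conductors follow by duality.

### B. Helicity and zilch

Let $\mathbf E=-\partial_t\mathbf A$ and $\mathbf B=\partial_t\mathbf C$, with both potentials expanded in photon modes. For $p=0,1,2,\dots$ we study

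$$
Z_p=\tfrac12\big\langle :(\partial_t^p\mathbf A\times\partial_t^{p+1}\mathbf A+\partial_t^p\mathbf C\times\partial_t^{p+1}\mathbf C)_z:\big\rangle
$$

in the ensemble $e^{-(H-\Omega L)/T}$. Here $Z_0$ is the optical helicity current and $Z_1$ is Lipkin's zilch current, both normalized as in Ref. [7].

A normalized mode enters the field $(\mathbf E,\mathbf B)$ as $\sqrt\omega\,(\Phi\hat a+\Phi^*\hat a^\dagger)$. One photon therefore contributes

$$
\omega^{2p}\,\mathrm{Im}\,(\mathbf e^*\times\mathbf e+\mathbf b^*\times\mathbf b)_z(\mathbf r). \tag{3}
$$

Let $\nu_m(d\omega)$ be the signed measure obtained by summing (3) over the modes with angular momentum $m$ and nonzero frequency in $d\omega$, of either sign. Then

$$
Z_p=\sum_m\int_0^\infty n(\varepsilon)\,d\nu_m(\omega),\qquad \varepsilon=\omega-m\Omega,\qquad n(\varepsilon)=\frac1{e^{\varepsilon/T}-1}. \tag{4}
$$

By (2), $\varepsilon\ge(1-v)\omega$ in this sum. Property 2 shows that $\nu_m$ is even in $\omega$ and odd in $m$.

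We also need a bound on $\nu_m$. A superposition of modes with $0<|\omega|\le\Lambda$ is divergence free, so $\|\Delta\Phi\|\le\Lambda^2\|\Phi\|$. The interior elliptic estimate on a ball of radius $\ell=(\Lambda+1/d)^{-1}$ gives

$$
|\Phi(\mathbf r)|^2\le C\big(\ell^{-3}\|\Phi\|^2+\ell\,\|\Delta\Phi\|^2\big)\le 2C\ell^{-3}\|\Phi\|^2 .
$$

This bounds the diagonal of the spectral projector. Hence, with an absolute constant,

$$
\sum_m|\nu_m|\big([-\Lambda,\Lambda]\big)\le C\Lambda^{2p}(\Lambda+1/d)^3 . \tag{5}
$$

In a cylinder the modes are built from a normalized function $\psi=NJ_m(q\rho)e^{im\varphi}$, with $\omega^2=q^2+k^2$. Their two field profiles are

$$
q^{-1}\nabla\psi\times\hat{\mathbf z}\,e^{ikz}\qquad\text{and}\qquad(q\omega)^{-1}(ik\nabla\psi+q^2\psi\hat{\mathbf z})\,e^{ikz}.
$$

For either polarization, (3) becomes [7]

$$
\omega^{2p}\Big(1+\frac{k^2}{\omega^2}\Big)\frac{m\,\partial_\rho|\psi|^2}{2q^2\rho}
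=\omega^{2p}\Big(1+\frac{k^2}{\omega^2}\Big)\frac{N^2}{4}\big[J_{m-1}^2-J_{m+1}^2\big](q\rho). \tag{6}
$$

### C. Unbounded domain

Unbounded space has no rotating thermal state, but its measure $\nu_m^0$ is well defined and obeys (5). Replacing the sum of $N^2$ over radial modes and polarizations by $\int q\,dq/\pi$, we get, for $\omega>0$,

$$
d\nu^0_m=\frac{\omega^{2p+2}d\omega}{8\pi^2}\int_0^\pi d\theta\,\sin\theta\,(1+\cos^2\theta)\,\big[J_{m-1}^2-J_{m+1}^2\big](\omega\rho\sin\theta). \tag{7}
$$

Let $\mu(d\varepsilon)$ be the distribution of this positive-frequency measure, summed over $m$, in the variable $\varepsilon$. It extends to $\varepsilon<0$.

To compute its Laplace transform we use the addition theorem $\sum_lJ_l^2(y)e^{l\alpha}=I_0(2y\sinh\frac\alpha2)$ and the integral

$$
\int_0^\pi d\theta\,\sin\theta\,(1+\cos^2\theta)\,I_0(y\sin\theta)=2\sum_{j\ge0}\frac{2j+4}{2j+3}\,\frac{y^{2j}}{(2j+1)!}.
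$$

The result is

$$
W_p(\tau)\equiv\int e^{-\varepsilon\tau}d\mu=\frac{\sinh\Omega\tau}{2\pi^2\tau^{2p+3}}\;F_p\Big(\frac{4\rho^2}{\tau^2}\sinh^2\frac{\Omega\tau}2\Big), \tag{8}
$$

$$
F_p(X)=\sum_{j\ge0}\frac{(2j+2p+2)!}{(2j+1)!}\,\frac{2j+4}{2j+3}\,X^j . \tag{9}
$$

The series has unit radius of convergence. Since $\Omega\rho<1$ and $|\sinh z/z|\le\sinh(\mathrm{Re}\,z)/\mathrm{Re}\,z$, the right side of (8) is meromorphic in a strip $|\mathrm{Re}\,\tau|<\tau_0$. It is even, and its only pole there is at $\tau=0$.

Adding the two Bessel terms in (7), instead of subtracting them, only changes $\sinh\Omega\tau$ into $\cosh\Omega\tau$. The calculation is therefore absolutely convergent for $0<\mathrm{Re}\,\tau<\tau_0$. The same majorant shows that the absolute weight of the modes decays exponentially as $\varepsilon\to-\infty$ and grows polynomially as $\varepsilon\to+\infty$.

Define coefficients $w_r$ and an odd polynomial $P$ by

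$$
W_p(\tau)=\sum_{r=0}^{p+1}\frac{w_r}{\tau^{2r}}+O(\tau^2),\qquad P(\varepsilon)=\sum_{r=1}^{p+1}\frac{w_r\,\varepsilon^{2r-1}}{(2r-1)!},
$$

and write, with $\Theta$ the step function,

$$
d\mu=\Theta(\varepsilon)P(\varepsilon)\,d\varepsilon+d\lambda . \tag{10}
$$

The Laplace transform of $\lambda$ is the regular part of $W_p$. Letting $\mathrm{Re}\,\tau\to0$, we see that the Fourier transform of $\lambda$ is even, so $\lambda$ is even. It agrees with $\mu$ for $\varepsilon<0$ and is therefore a finite measure. Its total mass is $w_0$.

As $n+\frac12$ is odd, the principal value of the unbounded mode sum is

$$
Z_p^\infty\equiv\mathrm{PV}\!\int n\,d\mu=\int_0^\infty nP\,d\varepsilon-\frac{w_0}2=\sum_{r=0}^{p+1}w_r\,\zeta(2r)\,T^{2r}. \tag{11}
$$

The rule $\tau^{-2r}\to\zeta(2r)T^{2r}$ is the one that also arises in analytic distillation [14].

For the two lowest currents,

$$
F_0=\frac{3-X}{(1-X)^2}-\frac{\operatorname{artanh}\sqrt X-\sqrt X}{X^{3/2}},\qquad F_1=\frac{16(2+X)}{(1-X)^4}.
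$$

Expanding (8), we obtain, with $X=\Omega^2\rho^2$,

$$
Z_0^\infty=\frac{\Omega T^2}{12}F_0(X)-\frac{\Omega^3}{48\pi^2}\big[2F_0(X)+XF_0'(X)\big], \tag{12}
$$

$$
Z_1^\infty=\frac{4\pi^2\Omega T^4}{45}\frac{2+X}{(1-X)^4}+\frac{\Omega^3T^2}{9}\frac{4+7X+X^2}{(1-X)^5}-\frac{\Omega^5}{30\pi^2}\frac{2+15X+8X^2}{(1-X)^6}. \tag{13}
$$

### D. Bounded domain

So far (11) is only a prescription. We now relate it to the physical current (4).

#### 1. The result

We separate the classical part of the Bose distribution:

$$
n(\varepsilon)=\frac T\varepsilon-\frac12+g(\varepsilon),\qquad g(\varepsilon)=\int_0^\infty\frac{2T\sin\varepsilon t}{e^{2\pi Tt}-1}\,dt . \tag{14}
$$

Let $\eta$ be a real even Schwartz function with $\eta(0)=1$, whose Fourier transform is supported in $1\le|t|\le2$. Put $\eta_\delta=\eta(\delta\varepsilon)$. The point-split Rayleigh–Jeans current is $Tc_p$, where

$$
c_p(\mathbf r)=\lim_{\delta\to0}\sum_m\int_0^\infty\frac{\eta_\delta}{\varepsilon}\,d\nu_m \tag{15}
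$$

does not depend on $T$.

*For every ideal wall and every $v<1$, the limit (15) exists. For $p\ge1$ and $Td\ge1$,*

$$
\boxed{\;\big|Z_p-Z_p^\infty-T\,c_p\big|\le C_p\Big(\frac{T}{1-v}\Big)^{2p+3}e^{-4\pi Td},\;} \tag{16}
$$

*where $C_p$ depends only on $p$. For $p=0$ the same bound holds after the replacement*

$$
Tc_0\;\to\;Tc_0-\tfrac12\sum_ma_m\,g(m\Omega). \tag{17}
$$

*The numbers $a_m$, defined below, are independent of $T$ and $\Omega$, and the extra term is $O(\Omega/T)$.*

#### 2. Causality

Call a Schwartz function of $\omega$ *slow* if its Fourier transform has compact support in $|t|<2d$. Let $\sigma_m=\nu_m-\nu_m^0$.

Take smooth fields $f_1,f_2$ supported within a small distance $\ell$ of the circle obtained by rotating $\mathbf r$. For $|t|<d-\ell$ their free evolution stays inside $V$. It then lies in the domain of $M$, and by uniqueness it equals the evolution in the cavity. Consequently

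$$
\langle f_1,e^{-iMt}f_2\rangle=\langle e^{iMt/2}f_1,\,e^{-iMt/2}f_2\rangle
$$

has its free value for $|t|<2(d-\ell)$. Projection onto angular momentum $m$ preserves this class of fields.

For slow $\phi$, the kernel of $M^{2p}\phi(M)$ in each sector $m$ therefore equals the free kernel near $(\mathbf r,\mathbf r)$. If $p\ge1$, the factor $M^{2p}$ removes the static fields and both kernels are smooth. Evaluating them at $\mathbf r$ gives $\int\phi\,d\sigma_m=0$.

For $p=0$, fix an even slow function $\phi_0$ of the combination $\omega d$, with $\phi_0(0)=1$, and set $a_m=\int\phi_0\,d\sigma_m$. The even part of $\phi-\phi(0)\phi_0$ has a double zero at the origin. By the Paley–Wiener theorem it equals $\omega^2$ times a slow function, so its integral vanishes by the case $p=1$. The odd part drops out because $\sigma_m$ is even. Thus

$$
\int\phi\,d\sigma_m=a_m\,\phi(0)\qquad\text{for all slow }\phi, \tag{18}
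$$

with $a_m=0$ when $p\ge1$.

For $p=0$, Eq. (5) gives $\sum|a_m|\le Cd^{-3}$. Also $\sum|m\,a_m|<\infty$, by (2) in the cavity and by $\sum_ll^2J_l^2(y)=y^2/2$ in free space. Since $|g(\varepsilon)|\le|\varepsilon|/12T$, the extra term in (17) is $O(\Omega/T)$.

#### 3. Proof of the bound

Insert $\eta_\delta$ into (4), which is allowed by dominated convergence as $\delta\to0$. Using (14) and the symmetry $(\omega,m)\to(-\omega,-m)$, we have

$$
Z_p=\lim_{\delta\to0}\Big\{T\sum_m\int_0^\infty\frac{\eta_\delta}\varepsilon\,d\nu_m+\int\eta_\delta\,\big(g-\tfrac12\big)\,d\mu+\frac12\sum_m\int_{-\infty}^\infty\eta_\delta\,\big[g(\varepsilon)-\tfrac12\operatorname{sgn}\omega\big]\,d\sigma_m\Big\}. \tag{19}
$$

All three terms converge absolutely at fixed $\delta$.

Consider the second term, with $\mu$ decomposed as in (10). All moments of $\eta$ vanish and $P/\varepsilon$ is an even polynomial, so $\int_0^\infty\eta_\delta P\,d\varepsilon/\varepsilon=0$. We may therefore replace $g-\frac12$ by $n$ in the integral with $P$. Since $g$ is odd and $\lambda$ is even, the second term tends to $Z_p^\infty$.

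In the third term we split off the slow parts. Choose a smooth step $\chi(s)$, equal to 0 for $s\le-1$ and to 1 for $s\ge-\frac12$. Define

$$
h(\varepsilon)=\int_0^\infty\chi\big(T(t-2d)\big)\,\frac{2T\sin\varepsilon t}{e^{2\pi Tt}-1}\,dt .
$$

Substituting $t=2d+s/T$ and integrating by parts $j$ times gives, for $Td\ge1$ and any $j$,

$$
|h(\varepsilon)|\le C_j\,e^{-4\pi Td}\,(1+|\varepsilon|/T)^{-j}. \tag{20}
$$

The Fourier transform of $g-h$ is supported in $|t|\le2d-1/(2T)$. Hence $\eta_\delta\,(g-h)$ is a slow function of $\omega$ for small $\delta$, uniformly in $m$.

Next write $\operatorname{sgn}=\operatorname{sgn}*\phi+u$, where $\phi$ is even, slow and of unit integral. The function $\eta_\delta\,(\operatorname{sgn}*\phi)$ is slow for small $\delta$ and vanishes at $\omega=0$, so it drops out by (18). The remainder $u(\omega)$ is odd and rapidly decreasing. By (5) its contribution tends to a multiple of $\sum_m\int u\,d\sigma_m$, which is zero because $\sigma_m$ is even.

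The third term of (19) therefore tends to

$$
-\frac12\sum_ma_m\,(g-h)(m\Omega)+\sum_m\int_0^\infty h\,d\nu_m-\int h\,d\mu .
$$

The last integral vanishes by (10), because $h$ is odd and all its moments are zero. The middle term obeys the bound in (16), by (5), (20) and $\varepsilon\ge(1-v)\omega$. So does $\sum a_mh(m\Omega)$, since $d^{-3}\le T^3$.

The first term of (19) must converge because the others do. This proves (15)–(17).

### E. Material walls

For $p\ge1$ the wall need not be ideal. It may be dispersive, absorbing or nonlinear. We assume only the following.

1. Field and matter together are in a thermal (KMS) state for the generator $H'=H-\Omega L$.
2. Within distance $d$ of the circle through $\mathbf r$, the fields obey the vacuum Maxwell equations and the canonical commutation relations.
3. In that region the two-point function differs from that of the Minkowski vacuum by a smooth function, and this difference defines $Z_p$.

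Write the current as $\sum Q_{ab}O_aO_b$, where $Q$ is real symmetric and the $O_a$ are field components or their derivatives at $\mathbf r$. The operators $O_a(t)=e^{iH't}O_ae^{-iH't}$ lie on the timelike corotating worldline, and

$$
\langle O_a(t)O_b\rangle=\int e^{-i\varepsilon t}dG_{ab}(\varepsilon)
$$

with $G$ a positive tempered matrix measure. By the KMS condition the commutator has the measure $\varrho=(1-e^{-\varepsilon/T})G$. The symmetrized product has the measure

$$
\tfrac12(1+e^{-\varepsilon/T})\,G=\varkappa+g\varrho,\qquad \varkappa=\frac T\varepsilon\,(1-e^{-\varepsilon/T})\,G .
$$

Here $\varkappa$ is the contribution of zero Matsubara frequency. Point splitting along the worldline gives

$$
Z_p=\lim_{\delta\to0}\Big[\operatorname{tr}Q\int\eta_\delta\,(d\varkappa+g\,d\varrho)-\frac12\int\eta_\delta\,d\mu\Big].
$$

Evolving both operators to the time $t/2$ shows that the commutator has its free value for $|t|<2d$. On slow functions, $\operatorname{tr}Q\,d\varrho$ may thus be replaced by its free value. This is the odd part of $d\mu$, which equals $\frac12P\,d\varepsilon$ by (10). Splitting $g$ as before, we find

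$$
Z_p=Z_p^\infty+Z_p^{\rm cl}+\operatorname{tr}Q\int h\,d\varrho,\qquad Z_p^{\rm cl}=\lim_{\delta\to0}\operatorname{tr}Q\int\eta_\delta\,d\varkappa . \tag{21}
$$

To bound the last term, note that $\varepsilon\varrho$ is a positive matrix measure, so its diagonal entries control all the others. Choose a Schwartz function $\phi\ge0$, with $\phi\ge1$ on $[0,1]$ and Fourier support in $[-1,1]$. The mass of $\varepsilon\varrho_{aa}$ on $[lT,(l+1)T]$ is at most

$$
\int\phi(\varepsilon/T-l)\,\varepsilon\,d\varrho_{aa}.
$$

For $Td\ge1$ the integrand is slow. The integral therefore has its free value, which is polynomially bounded in $l$ and $T$.

Equation (20) also holds with an extra factor $d|\varepsilon|$, as follows from $|\sin\varepsilon t|\le|\varepsilon|t$ for $|\varepsilon|\le T$ and from $Td\ge1$ otherwise. Summing over $l$, we conclude that *the last term of (21) is at most a power of $T$ times $e^{-4\pi Td}$, uniformly over all walls.* Up to this error, the wall enters only through $Z_p^{\rm cl}$.

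## III. Conducting cylinder

### A. Current on the axis

At $\rho=0$ we have $d=R$, and the classical term can be evaluated. For $\mathrm{Im}\,z>0$ define

$$
\mathcal G(z)=\frac z{8\pi^2}\int_{-\infty}^\infty dk\,(z^2+k^2)\,\mathcal K\big(R\sqrt{k^2-z^2}\big),\qquad \mathcal K=\frac{K_1}{I_1}+\frac{K_1'}{I_1'} . \tag{22}
$$

Appendix A shows that $c_p(0)=\Omega^{2p-2}\,\mathrm{Re}\,\mathcal G(\Omega+i0)$ for $p\ge1$. In particular, at fixed $v<1$,

$$
Z_1(0)=\frac{8\pi^2}{45}\Omega T^4+\frac49\Omega^3T^2+T\,\mathrm{Re}\,\mathcal G(\Omega+i0)-\frac{\Omega^5}{15\pi^2}+O\big(T^5e^{-4\pi TR}\big). \tag{23}
$$

For the helicity the same calculation gives

$$
Z_0(0)=\frac29\Omega T^2+\frac T{\Omega^2}\,\mathrm{Re}\,\mathcal G(\Omega+i0)-\frac{a_1}2\coth\frac\Omega{2T}-\frac{\Omega^3}{9\pi^2}+O\big(T^3e^{-4\pi TR}\big), \tag{24}
$$

where

$$
a_1=\mathcal G'(0)=\frac1{4\pi^2R^3}\int_0^\infty x^2\,\mathcal K(x)\,dx .
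$$

This number is strictly negative. Indeed $\mathcal K=(I_1K_1)'/(I_1I_1')$, and $I_1K_1(x)=\int_0^\infty qJ_1^2(q)\,dq/(q^2+x^2)$ is decreasing. The linear term in (23) is thus nonzero and depends on $R$ already at first order in $\Omega$. It cannot be omitted from (16).

### B. Total currents

Integrate (6) over the cross section. As noted in Ref. [7], only the modes with a Neumann condition on $\psi$ survive. For these, $qR=\kappa$ is a zero of $J_m'$, and $\pi R^2|\psi(R)|^2=\kappa^2/(\kappa^2-m^2)$. Hence

$$
Z_p^{\rm tot}=\sum_{m\ge1}\sum_\kappa\frac m{\kappa^2-m^2}\int\frac{dk}{2\pi}\,\omega^{2p}\Big(1+\frac{k^2}{\omega^2}\Big)\big[n(\omega-m\Omega)-n(\omega+m\Omega)\big]. \tag{25}
$$

Equation (16) does not control the layer $d\lesssim1/T$, so this sum needs a separate analysis. Appendix B proves that, at fixed $R$ and $0<v<1$, and for any $\delta>0$,

$$
Z_p^{\rm tot}=\frac{\zeta(2p+2)\,RT^{2p+2}}{2\pi v}\int_0^{v^2}F_p(X)\,dX-\frac{\zeta(2p+1)\,T^{2p+1}}8\,\frac{d^{2p}}{dv^{2p}}\Big[v^{2p-1}(\gamma^3-1)\Big]+O(T^{2p+\delta}), \tag{26}
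$$

where $\gamma=(1-v^2)^{-1/2}$. For $p=0$, $\zeta(1)$ is replaced by $\ln TR$ and the error by $O(T)$. Explicitly,

$$
Z_0^{\rm tot}=\frac{\pi RT^2}6\Big[v\gamma^2+\frac{\operatorname{artanh}v-v}{v^2}\Big]-\frac{\gamma^3-1}{8v}\,T\ln TR+O(T), \tag{27}
$$

$$
Z_1^{\rm tot}=\frac{2\pi^3RT^4}{45}\,\frac{2\gamma^6-\gamma^4-1}v-\frac{3\zeta(3)}8\,v(3+2v^2)\gamma^7\,T^3+O(T^{2+\delta}). \tag{28}
$$

For slow rotation the leading terms are $C_hR^2\Omega T^2$ and $C_\zeta R^2\Omega T^4$, with

$$
C_h=\frac{2\pi}9\approx0.698,\qquad C_\zeta=\frac{8\pi^3}{45}\approx5.512 . \tag{29}
$$

The numerical estimates of Ref. [7] are $0.65$ and $5.42$. Both lie below (29), in agreement with the sign of the finite-temperature corrections in (27) and (28).

## IV. Discussion and Conclusion

The zilch vortical effect is universal beyond linear response. In an ideal cavity, every even power of $T$ in the local current, including $T^0$, is given by (11) to all orders in $\Omega$. The wall contributes a term linear in $T$ and exponentially small corrections. The optical helicity also acquires wall-dependent inverse powers of $T$, which reflects its nonlocal relation to the fields.

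This explains the complex expression found for the helicity current in Ref. [7],

$$
\frac29\Omega T^2\pm\frac i{3\pi}T\Omega^2-\frac{\Omega^3}{9\pi^2}.
$$

Its real part is physical and appears in (24). Its imaginary part comes from the pole $T/\varepsilon$ and belongs to the classical term, which a cavity replaces by a real quantity.

References [8,9] use fully symmetrized zilch tensors of rank $s=2p+1$. According to Eq. (2.14) of Ref. [9], symmetrization replaces $1+\cos^2\theta$ in (7) by $\frac2s[1+(s-1)\cos^2\theta]$, up to a sign convention. Sections II C and II E then apply with $2j+4$ in (9) replaced by $\frac2s(2j+s+2)$. On the axis, the term linear in $\Omega$ reproduces Eq. (2.15) of Ref. [9].

In Ref. [7] the total current was interpreted as an effect of the duality-breaking boundary. The first term of (26) is exactly the cross-sectional integral of the leading term of $Z_p^\infty$. At this order the current flows in the bulk, and a conducting wall neither adds to it nor cancels it. The second term has a temperature dependence that is absent in the interior, so it is a counterflow at the edge. By contrast, Song and Hosur [19] find that the cross-sectional average of the vortical current of a Weyl fermion vanishes in the thermodynamic limit.

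We have computed the total current only for the conducting cylinder with $v<1$. The limit $v\to1$ and the possible connection with anomalies [7,8] remain open.

## Appendix A: Classical term on the axis

At $\rho=0$ only $m=\pm1$ contribute. By (10), $\mathrm{PV}\int\eta_\delta\,d\mu/\varepsilon=0$. Hence

$$
c_p(0)=\mathrm{PV}\!\int_{-\infty}^\infty\frac{d\sigma_1(\omega)}{\omega-\Omega},
$$

with the regulator $\eta_\delta$ understood.

Take $p=1$, and let $\phi$ be slow with Fourier transform equal to 1 near $t=0$. By (18), an integrand $f$ may be replaced by $f-f*\phi$. For a polynomial this difference is zero. For $f=(\omega-z)^{-1}$ it decreases rapidly in $\omega$ and is exponentially small as $z\to i\infty$. Thus $\int d\sigma_1/(\omega-z)$ is well defined and decays exponentially in that limit.

The function $\mathcal K(x)-2\ln x$ is meromorphic in $x^2$ and regular at the origin. It grows only logarithmically on circles that pass between its poles. The Wronskian $I_1K_1'-I_1'K_1=-1/x$ gives the residues, and the Mittag-Leffler expansion reads

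$$
\sum_q\frac{N^2}{q^2+x^2}-\frac1\pi\int_0^\infty\frac{q\,dq}{q^2+x^2}=\frac{\mathcal K(xR)}{2\pi}, \tag{A1}
$$

with both sides subtracted at one value of $x$. The sum covers both polarizations. For the Dirichlet modes $\pi R^2N^2=J_1'(qR)^{-2}$, and for the Neumann modes $\pi R^2N^2=[1-(qR)^{-2}]^{-1}J_1(qR)^{-2}$.

By (6), each mode has the weight $(\omega^2+k^2)N^2/4$. Pairing $\omega$ with $-\omega$ produces the factor $2z/(\omega^2-z^2)$. We now use

$$
\frac{\omega^2+k^2}{\omega^2-z^2}=1+\frac{z^2+k^2}{q^2+k^2-z^2}
$$

together with (A1). It follows that $z^{-1}\int d\sigma_1/(\omega-z)$ and $\mathcal G(z)/z$ have the same second derivative with respect to $z^2$. In this derivative all sums and integrals converge absolutely. Both functions decay as $z\to i\infty$, so they are equal.

Polynomials integrate to zero, so for general $p\ge1$ the transform is $z^{2p-2}\mathcal G(z)$. No cavity mode with $m=1$ has a frequency near $\Omega$. The principal value is therefore the real part of the boundary value, as claimed.

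For $p=0$ the argument applies to $\sigma_1-a_1\delta(\omega)$, whose transform is $\mathcal G(z)/z^2$. The pole at $z=0$ gives $a_1=\mathcal G'(0)$, and then

$$
c_0(0)=\frac{\mathrm{Re}\,\mathcal G(\Omega+i0)}{\Omega^2}-\frac{a_1}\Omega .
$$

Adding the term $-a_1g(\Omega)$ from (17) yields (24).

## Appendix B: Expansion of the total currents

Set $R=1$. The Mellin representation of $n$ turns (25) into

$$
Z_p^{\rm tot}=\int\frac{ds}{2\pi i}\,\Gamma(s)\zeta(s)T^s\sum_{m\ge1}S_m(s),\qquad S_m=\sum_\kappa\frac{m\,H_s(\kappa^2,m)}{\kappa^2-m^2}, \tag{B1}
$$

along a vertical line with $\mathrm{Re}\,s$ large. Here, with $\omega=\sqrt{y+k^2}$,

$$
H_s(y,m)=\int\frac{dk}{2\pi}\,\omega^{2p}\Big(1+\frac{k^2}{\omega^2}\Big)\big[(\omega-mv)^{-s}-(\omega+mv)^{-s}\big]=m^{2p+1-s}H_s(y/m^2,1).
$$

Fix $b$ with $v<b<1$. For $\mathrm{Re}\,y\ge b^2m^2$ we have $|\arg\omega|<\pi/4$ and $\mathrm{Re}\,\omega\ge bm$. The segment from $\omega-mv$ to $\omega+mv$ therefore lies in a fixed sector $|\arg|\le\theta_0<\pi/2$, and its points have modulus comparable to $|\omega|$. Hence $H_s$ is analytic for $\mathrm{Re}\,s>2p$, and

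$$
|H_s(y,m)|\le C|s|\,e^{\theta_0|\mathrm{Im}\,s|}\;m\,|y|^{p-\mathrm{Re}\,s/2}, \tag{B2}
$$

with $C$ locally uniform in $\mathrm{Re}\,s$.

**Sum over the zeros.** Let $D(y)=\sqrt y\,J_m'(\sqrt y)/J_m(\sqrt y)$. The eigenfunction expansion of the radial Neumann Green function, evaluated at the wall, is

$$
\frac1{D(y)}=\sum_\kappa\frac{2\kappa^2}{(\kappa^2-m^2)(\kappa^2-y)} .
$$

Cauchy's formula then gives, with the line traversed upwards,

$$
S_m=\frac m{4\pi i}\int_{\mathrm{Re}\,y=b^2m^2}\frac{H_s(y,m)}{y\,D(y)}\,dy . \tag{B3}
$$

**Uniform estimate of $D$.** For $y$ on this line and $\xi\le0$, put $U(\xi)=J_m(\sqrt y\,e^\xi)/J_m(\sqrt y)$. Then

$$
U''=Q^2U,\qquad Q^2=m^2-ye^{2\xi},\qquad \mathrm{Re}\,Q^2\ge a^2m^2,\qquad a=\sqrt{1-b^2}.
$$

Since $|U|''\ge a^2m^2|U|$ and $U(-\infty)=0$, the maximum principle gives $|U|\le e^{am\xi}$.

The ratio $Q'/Q=1-m^2/Q^2$ and its derivative are bounded uniformly in $m$, $y$ and $\xi$. Set $Y=Q-Q'/(2Q)$ and $\tilde U=\exp\int_0^\xi Y$. Then $\tilde U''=(Q^2+E)\tilde U$ with $E$ uniformly bounded. For $m$ above some $m_0(b)$ we have $\mathrm{Re}\,Y\ge0$, and so $|\tilde U|\le1$.

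Integrating the derivative of the Wronskian gives

$$
Y(0)-D=\int_{-\infty}^0E\,U\tilde U\,d\xi=O(1/m).
$$

Therefore, uniformly on the contour,

$$
\frac1{D(y)}=\frac1{\sqrt{m^2-y}}-\frac y{2(m^2-y)^2}+O\Big(\frac1{m|y|}\Big). \tag{B4}
$$

Insert (B4) into (B3) and close the contour to the right in the first two terms. The first has a cut along $y\ge m^2$, and the second has a double pole. Using (B2) for the error, we obtain

$$
S_m=A(s)\,m^{2p+1-s}+B(s)\,m^{2p-s}+O\big(|s|\,e^{\theta_0|\mathrm{Im}\,s|}\,m^{2p-1-\mathrm{Re}\,s}\big),
$$

$$
A(s)=\frac1\pi\int_0^{\pi/2}H_s(\sin^{-2}\alpha,1)\,d\alpha,\qquad B(s)=\frac14\,\partial_yH_s(y,1)\Big|_{y=1}.
$$

By (B2), the finitely many terms with $m\le m_0$ are analytic for $\mathrm{Re}\,s>2p$ and obey the same bound in $s$. Hence

$$
\sum_mS_m=A(s)\,\zeta(s-2p-1)+B(s)\,\zeta(s-2p)+\big(\text{analytic for }\mathrm{Re}\,s>2p\big).
$$

Because $\theta_0<\pi/2$, the decay of $\Gamma(s)$ allows us to move the contour in (B1) to $\mathrm{Re}\,s=2p+\delta$, with $0<\delta<1$. It crosses poles at $s=2p+2$ and $s=2p+1$, and the remaining integral is $O(T^{2p+\delta})$.

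**Residues.** Expand $H_s$ in powers of $v$. With $l=s-2p+2j+1$ and $\beta_l=\sqrt\pi\,\Gamma(\frac{l-1}2)/\Gamma(\frac l2)$,

$$
\Gamma(s)H_s(y,1)=\frac1\pi\sum_{j\ge0}\frac{\Gamma(s+2j+1)}{(2j+1)!}\,\frac{l+1}l\,\beta_l\,v^{2j+1}\,y^{(1-l)/2}.
$$

At $s=2p+2$ we have $l=2j+3$. Using $\beta_l\int_0^{\pi/2}\sin^{l-1}\alpha\,d\alpha=\pi/(l-1)$, we find

$$
\Gamma(2p+2)A(2p+2)=\frac1{2\pi v}\int_0^{v^2}F_p(X)\,dX .
$$

At $s=2p+1$ we have $l=2j+2$, and

$$
\Gamma(2p+1)B(2p+1)=-\frac18\sum_{j\ge0}\frac{(2p+2j+1)!}{(2j+1)!}\,\frac{(2j+3)!!}{(2j+2)!!}\,v^{2j+1}=-\frac18\,\frac{d^{2p}}{dv^{2p}}\big[v^{2p-1}(\gamma^3-1)\big].
$$

For $p=0$ this pole coincides with the pole of $\zeta(s)$ in (B1), and the residue is $B(1)\,T\ln T+O(T)$. This proves (26).
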